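\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\gp}{\varphi}
\newcommand{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A short proof of the It\^o formula for\\ the additive stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bellingeri's differential and integral It\^o formulae for $\gp(u)$, where $u$ solves the heat equation on the circle forced by space-time white noise. Both formulae follow from the chain rule applied to one Gaussian characteristic function, together with Young's convolution inequality. Neither the noise nor the solution is regularised, and no renormalisation is needed. The argument uses two derivatives of $\gp$ instead of four.
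\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bT=\bR/\bZ$, fix $T>0$, and let $\xi$ be a space-time white noise on $\bR\times\bT$, with associated martingale measure $W$. The additive stochastic heat equation
\begin{equation}\label{she}
\partial_t u=\partial_{xx}u+\xi\,,\qquad u(0,\cdot)=0\,,
\end{equation}
is solved on $Q:=[0,T]\times\bT$ by the Gaussian field
\begin{equation}\label{mild}
u_t(x)=u(t,x)=\int_0^t\int_{\bT}P_{t-s}(x-y)\,dW_{s,y}\,,
\end{equation}
of which we take the continuous version (see \cite{Walsh}). Here $P$ is the periodic heat kernel,
\begin{equation}\label{kernel}
P_t(x)=\sum_{n\in\bZ}G_t(x+n)=\sum_{n\in\bZ}e^{-4\pi^2n^2t}e^{2\pi inx}\,,\qquad G_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}\,.
\end{equation}
We write $P'_t=\partial_xP_t$ and $C(t)=\norm{P_t}^2_{L^2(\bT)}$.

If $u$ were smooth, then $(\partial_t-\partial_{xx})\gp(u)$ would equal $\gp'(u)\xi-\gp''(u)(\partial_xu)^2$. For the actual solution neither product has a classical meaning, and several substitutes for this identity have been found. Zambotti \cite{Zambotti} applies the usual It\^o formula to a smoothed solution and renormalises the square of the gradient in the limit. Gradinaru, Nourdin and Tindel \cite{GNT} use a Skorohod integral with respect to $u$. Lanconelli \cite{Lanconelli} uses the Wick product $\gp'(u)\diamond\partial_{xx}u$ in the space of Hida distributions.

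Bellingeri \cite[Thm.~1.1]{Bellingeri} expressed the singular term as an explicit Skorohod integral of order two, both in a \emph{differential} formula for $(\partial_t-\partial_{xx})\gp(u)$ and in an \emph{integral} formula for the point value $\gp(u_t(x))$. His proof constructs a regularity structure and its BPHZ model, derives a pathwise identity, and then identifies the terms of this identity by means of a theorem of Hairer and Pardoux \cite{HP} and Zambotti's smoothing. The integral formula takes a further limit, along a dyadic decomposition of the heat kernel, with bounds on two Malliavin derivatives of the integrand.

The proof given here needs none of these steps. A Skorohod integral is defined by duality, and it is enough to check the duality against the variables $e^{i\xi(h)}$. By Fourier inversion it is also enough to take $\gp(q)=e^{i\lambda q}$. We are left with the deterministic function
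\[
w(t,x)=\bE\big[e^{i\lambda u(t,x)+i\xi(h)}\big]\,,
\]
which is the exponential of an explicit quadratic form. The heat operator applied to $w$ gives three terms, and these are the three terms of the It\^o formula. It only remains to see that the Skorohod integrand is square integrable, and this comes from $P'\in L^{4/3}(Q)$. We obtain the following statement, whose case $\gp\in C^4_b(\bR)$ is Bellingeri's theorem.

\begin{theorem}[Differential and integral It\^o formulae]\label{main}
Let $\gp\in C^2(\bR)$, with $\gp''$ of at most polynomial growth. For every smooth $\psi\colon\bR\times\bT\to\bR$ supported in $(0,T)\times\bT$, almost surely
\begin{equation}\label{differential}
\begin{split}
&\langle(\partial_t-\partial_{xx})\gp(u),\psi\rangle\\
&=\int_0^T\!\!\int_{\bT}\psi(s,y)\gp'(u_s(y))\,dW_{s,y}+\frac12\int_0^T\!\!\int_{\bT}\psi(s,y)\gp''(u_s(y))C(s)\,dy\,ds\\
&-\int_{[0,T]^2\times\bT^2}\bigg[\int_{s_1\vee s_2}^T\int_{\bT}\psi(s,y)\gp''(u_s(y))\prod_{j=1}^2P'_{s-s_j}(y-y_j)\,dy\,ds\bigg]dW^2_{\mathbf s,\mathbf y}\,.
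\end{split}
\end{equation}
For every $(t,x)\in Q$, almost surely
\begin{equation}\label{integral}
\begin{split}
&\gp(u_t(x))-\gp(0)\\
&=\int_0^t\!\!\int_{\bT}P_{t-s}(x-y)\gp'(u_s(y))\,dW_{s,y}+\frac12\int_0^t\!\!\int_{\bT}P_{t-s}(x-y)\gp''(u_s(y))C(s)\,dy\,ds\\
&-\int_{[0,t]^2\times\bT^2}\bigg[\int_{s_1\vee s_2}^t\int_{\bT}P_{t-s}(x-y)\gp''(u_s(y))\prod_{j=1}^2P'_{s-s_j}(y-y_j)\,dy\,ds\bigg]dW^2_{\mathbf s,\mathbf y}\,.
\end{split}
\end{equation}
Here $dW^2_{\mathbf s,\mathbf y}$ denotes the Skorohod integral $\delta^2$ of order two in the variables $\mathbf s=(s_1,s_2)$, $\mathbf y=(y_1,y_2)$. The integrals in square brackets converge absolutely for almost every $(\mathbf s,\mathbf y)$ and belong to the domain of $\delta^2$.
\end{theorem}

\begin{remark}
The closest earlier argument is that of Lanconelli \cite{Lanconelli}, who tests $\gp(u)$ against real stochastic exponentials and applies Girsanov's theorem and the chain rule, for $\gp\in C^2_b(\bR)$ and Dirichlet boundary conditions. His result contains neither the double Skorohod integral nor the pointwise formula \eqref{integral}. Proving It\^o formulae by testing against exponentials goes back at least to Kubo \cite{Kubo}. Bender and Marquardt \cite[Sec.~5]{BM} combine it with Fourier inversion in $\gp$, in the setting of convoluted L\'evy processes, and they also deduce from the formula itself that its anticipating term exists in $L^2$. We borrow these ideas. What we add is that they give \eqref{differential} and \eqref{integral} in a single calculation, entirely within $L^2(\Omega)$, once the bound of Lemma \ref{young} is available.
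\end{remark}

The paper is organised as follows. Section \ref{prelim} contains this bound and two standard facts on stochastic integrals, with their proofs. Section \ref{ito} contains the calculation and the proof of Theorem \ref{main}. No result from the works on It\^o formulae mentioned above is used.

\section{Heat kernel and Malliavin calculus}\label{prelim}

We set $H=L^2(\bR\times\bT)$, with real scalars, and extend functions on $Q$ or $Q^2$ by zero. Points of $Q$ are written $z=(s,y)$, and $L=\partial_s-\partial_{yy}$. The symbol $\lesssim$ hides a constant depending only on $T$.

\subsection{An estimate on the heat kernel}

For $0<s\le T$, the two series in \eqref{kernel} give
\begin{equation}\label{bounds}
\begin{gathered}
C(s)=\sum_{n\in\bZ}e^{-8\pi^2n^2s}\lesssim s^{-1/2}\,,\qquad
\norm{P'_s}_{L^\infty(\bT)}\le\sum_{n\in\bZ}2\pi\abs{n}e^{-4\pi^2n^2s}\lesssim s^{-1}\,,\\
\norm{P'_s}_{L^1(\bT)}\le\norm{G'_s}_{L^1(\bR)}=(\pi s)^{-1/2}\,.
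\end{gathered}
\end{equation}
Hence $\int_{\bT}\abs{P'_s}^{4/3}dy\lesssim s^{-1/3}s^{-1/2}=s^{-5/6}$, which is integrable on $(0,T]$. In other words,
\[
p(s,y):=\1_{(0,T]}(s)\,P'_s(y)\quad\text{belongs to }L^{4/3}(\bR\times\bT)\,.
\]
The square brackets in Theorem \ref{main} are values of the deterministic operator
\begin{equation}\label{K}
Kg(a,b):=\int_Qg(z)\,p(z-a)\,p(z-b)\,dz\,,\qquad a,b\in Q\,.
\end{equation}

\begin{lemma}\label{young}
For every $g\in L^2(Q)$ the integral \eqref{K} converges absolutely for almost every $(a,b)$, and
\begin{equation}\label{Kbound}
\norm{Kg}_{L^2(Q^2)}\le\norm{p}_{L^{4/3}}^2\norm{g}_{L^2(Q)}\,.
\end{equation}
Moreover, for every $h\in H$,
\begin{equation}\label{Kpair}
\langle Kg,h\otimes h\rangle=\int_Qg(z)\Big(\int_Qp(z-a)h(a)\,da\Big)^2dz\,.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in\bR\times\bT$, let $J(a,b)$ be the integral of the absolute value of the integrand in \eqref{K}. A translation gives
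\[
J(a,a+c)=\int_{\bR\times\bT}\abs{g(a+z)}\,\abs{p(z)}\,\abs{p(z-c)}\,dz\,.
\]
By Minkowski's integral inequality, the norm of this function in $L^2(da)$ is at most $\norm{g}_{L^2}\,(\abs{p}*\abs{\check p})(c)$, where $\check p(z)=p(-z)$. Now take the norm in $L^2(dc)$ and use Young's inequality $\norm{\alpha*\beta}_{L^2}\le\norm{\alpha}_{L^{4/3}}\norm{\beta}_{L^{4/3}}$ on the group $\bR\times\bT$ (see \cite[Sec.~1.2]{Grafakos}). We get $\norm{J}_{L^2}\le\norm{p}^2_{L^{4/3}}\norm{g}_{L^2}$, which proves the absolute convergence and \eqref{Kbound}. It also shows that $J\,\abs{h\otimes h}$ is integrable, so \eqref{Kpair} follows from Fubini's theorem.
\end{proof}

\subsection{Stochastic integrals tested against exponentials}

The noise is a centred Gaussian family $\{\xi(h)\}_{h\in H}$ with $\bE[\xi(g)\xi(h)]=\langle g,h\rangle$, and we work with the $\sigma$-field that it generates. We recall the definition of $\delta^2$, as in \cite[Sec.~2]{Bellingeri} (see also \cite{Nualart}). A cylindrical variable and its second Malliavin derivative have the form
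\[
F=\Phi(\xi(h_1),\dots,\xi(h_n))\,,\qquad\nabla^2F=\sum_{j,k=1}^n\partial_j\partial_k\Phi(\xi(h_1),\dots,\xi(h_n))\,h_j\otimes h_k\,,
\]
with $\Phi$ a Schwartz function and $h_j\in H$. These variables are dense in the Sobolev space $\bD^{2,2}$ by its definition, and $\delta^2$ is the adjoint of $\nabla^2$. Thus, for $V\in L^2(\Omega;H^{\otimes2})$ and $X\in L^2(\Omega)$, the statement ``$V\in\mathrm{Dom}(\delta^2)$ and $\delta^2(V)=X$'' means exactly that
\begin{equation}\label{duality}
\bE[FX]=\bE\langle V,\nabla^2F\rangle\quad\text{for every cylindrical }F\,.
\end{equation}
For $h\in H$ we write $e_h=e^{i\xi(h)}$, so that $\bE[e_h]=e^{-\norm{h}^2/2}$.

\begin{lemma}\label{testing}
\begin{itemize}
\item[(a)] If $Y\in L^2(\Omega\times Q)$ is predictable and $h\in H$, then
\[
\bE\Big[e_h\int_QY\,dW\Big]=i\,\bE\big[e_h\langle Y,h\rangle\big]\,.
\]
\item[(b)] Let $V\in L^2(\Omega;H^{\otimes2})$ and $X\in L^2(\Omega)$ satisfy
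\begin{equation}\label{criterion}
\bE[e_hX]=-\bE\big[e_h\langle V,h\otimes h\rangle\big]\quad\text{for every }h\in C_c^\infty(\bR\times\bT)\,.
\end{equation}
Then $V\in\mathrm{Dom}(\delta^2)$ and $\delta^2(V)=X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By linearity and the It\^o isometry, we may take $Y=Zg$, where $Z$ is bounded and depends on the noise up to a time $r$, and $g\in L^2(Q)$ has norm one and vanishes before time $r$. The integral is then $Z\xi(g)$. Put $c=\langle g,h\rangle$. The standard normal variable $\xi(g)$ is independent of the pair $(Z,\xi(h-cg))$, so the claim reduces to $\bE[\xi(g)e^{ic\xi(g)}]=ic\,\bE[e^{ic\xi(g)}]$. This is the derivative in $c$ of $\bE[e^{ic\xi(g)}]=e^{-c^2/2}$.

(b) Since $\norm{e_h-e_g}_{L^2(\Omega)}\le\norm{h-g}$, both sides of \eqref{criterion} are continuous in $h$, and the identity holds on all of $H$. Given a cylindrical $F$, write $\Phi(q)=\int_{\bR^n}\widehat\Phi(\theta)e^{i\theta\cdot q}d\theta$ and $h_\theta=\sum_j\theta_jh_j$. Then
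\[
F=\int_{\bR^n}\widehat\Phi(\theta)\,e_{h_\theta}\,d\theta\,,\qquad\nabla^2F=-\int_{\bR^n}\widehat\Phi(\theta)\,e_{h_\theta}\,h_\theta\otimes h_\theta\,d\theta\,.
\]
Integrating \eqref{criterion} with $h=h_\theta$ against the Schwartz function $\widehat\Phi$ gives \eqref{duality}.
\end{proof}

\section{It\^o formula}\label{ito}

We treat the two formulae together. Since \eqref{integral} is trivial for $t=0$, we assume $t>0$. To each formula we attach a function $f$ and a finite signed measure $\mu$ on $Q$:
\begin{align}
f&=\psi\,,&\int_Qv\,d\mu&=-\int_Qv\,(\partial_s+\partial_{yy})\psi\,dz\,;\label{pairD}\\
f(s,y)&=\1_{\{s<t\}}P_{t-s}(x-y)\,,&\int_Qv\,d\mu&=v(t,x)-\int_{\bT}P_t(x-y)v(0,y)\,dy\,.\label{pairI}
\end{align}
In both cases $\sup_s\norm{f(s,\cdot)}_{L^1(\bT)}<\infty$, and in the second $\norm{f}_{L^2}^2=\int_0^tC(s)ds$. So by \eqref{bounds},
\begin{equation}\label{f}
f\in L^2(Q)\,,\qquad fC\in L^1(Q)\,.
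\end{equation}
If $v$ is continuous on $Q$, smooth for $s>0$, and $\sqrt s\,Lv$ is bounded, then
\begin{equation}\label{green}
\int_Qv\,d\mu=\int_Qf\,Lv\,dz\,.
\end{equation}
For \eqref{pairD} this is integration by parts. For \eqref{pairI} it is Duhamel's formula: on $(0,t)$ the function $s\mapsto\int_{\bT}fv\,dy$ has the integrable derivative $\int_{\bT}f\,Lv\,dy$, and its limits at $t$ and $0$ are $v(t,x)$ and $\int_{\bT}P_t(x-y)v(0,y)dy$.

By \eqref{mild}, for $z=(s,y)$ we have $u(z)=\xi(k_z)$, where
\[
k_z(r,y')=\1_{(0,s)}(r)P_{s-r}(y-y')\,,\qquad\norm{k_z}^2=\int_0^sC(r)\,dr=:\sigma(s)\,.
\]
As $u(z)$ is a centred Gaussian variable of variance at most $\sigma(T)$,
\begin{equation}\label{moments}
\sup_{z\in Q}\bE\big[(1+\abs{u(z)})^N\big]<\infty\quad\text{for every }N\,.
\end{equation}

\subsection{The tested It\^o formula}

For $h\in C_c^\infty(\bR\times\bT)$ put
\[
m(s,y):=\langle k_{(s,y)},h\rangle=\int_0^s\int_{\bT}P_r(y')\,h(s-r,y-y')\,dy'\,dr\,.
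\]
This is the classical solution of the heat equation with source $h$ and zero initial value. It is smooth on $Q$, and
\begin{equation}\label{m}
Lm=h\,,\qquad\partial_ym(z)=\int_Qp(z-a)h(a)\,da\,,
\end{equation}
the second identity coming from an integration by parts in $y'$.

\begin{proposition}\label{tested}
Let $\gp$ be as in Theorem \ref{main}, let $(f,\mu)$ be given by \eqref{pairD} or \eqref{pairI}, and let $h\in C_c^\infty(\bR\times\bT)$. Then
\begin{equation}\label{testedeq}
\int_Q\bE\big[e_h\gp(u)\big]d\mu=\int_Qf\;\bE\Big[e_h\Big(ih\,\gp'(u)+\frac12C\gp''(u)+(\partial_ym)^2\gp''(u)\Big)\Big]dz\,.
\end{equation}
\end{proposition}

\begin{proof}
First take $\gp(q)=e^{i\lambda q}$ with $\lambda\in\bR$. Then
\[
w(z):=\bE\big[e_h\gp(u(z))\big]=e^{-\norm{\lambda k_z+h}^2/2}=\exp\Big(-\lambda m(z)-\frac{\lambda^2}{2}\sigma(s)-\frac12\norm{h}^2\Big)\,.
\]
Since $Lm=h$ and $\sigma'=C$, the chain rule gives, for $s>0$,
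\begin{equation}\label{chain}
Lw=\Big(-\lambda h-\frac{\lambda^2}{2}C-\lambda^2(\partial_ym)^2\Big)w\,.
\end{equation}
As $\gp'=i\lambda\gp$ and $\gp''=-\lambda^2\gp$, this is the expectation on the right-hand side of \eqref{testedeq}. By \eqref{bounds} we may take $v=w$ in \eqref{green}, and we obtain \eqref{testedeq}.

Next, \eqref{testedeq} is linear in $\gp$, and by \eqref{f} it involves only the finite measures $\mu$, $fh\,dz$, $fC\,dz$ and $f(\partial_ym)^2dz$. By Fourier inversion and Fubini's theorem it therefore holds for $\gp\in C_c^\infty(\bR)$.

For general $\gp$, let $\gp_n=\chi(\cdot/n)\,(\rho_n*\gp)$, where $\chi\in C_c^\infty(\bR)$ equals one near the origin and $\rho_n$ is a standard mollifier supported in $[-1/n,1/n]$. For $j=0,1,2$ we have $\gp_n^{(j)}\to\gp^{(j)}$ pointwise, and $\abs{\gp_n^{(j)}(q)}\le M(1+\abs{q})^N$ with $M,N$ independent of $n$. By \eqref{moments} and dominated convergence, \eqref{testedeq} passes to the limit.
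\end{proof}

\subsection{Identification of the Skorohod integral}

\begin{proof}[Proof of Theorem \ref{main}]
With $(f,\mu)$ given by \eqref{pairD} or \eqref{pairI}, set
\[
X:=\int_Qf\gp'(u)\,dW+\frac12\int_QfC\gp''(u)\,dz-\int_Q\gp(u)\,d\mu\,,\qquad V:=K\big(f\gp''(u)\big)\,.
\]
Then $\int_Q\gp(u)d\mu$ is the left-hand side of \eqref{differential} or \eqref{integral} respectively, and $V$ is the corresponding square bracket. (In the second case $V$ vanishes unless $s_1,s_2<t$.) So we have to prove that $V\in\mathrm{Dom}(\delta^2)$ and $\delta^2(V)=X$.

By \eqref{moments}, the variables $\gp^{(j)}(u(z))$, $j=0,1,2$, are bounded in $L^2(\Omega)$ uniformly in $z$. Together with \eqref{f}, this shows that the predictable fields $f\gp'(u)$ and $f\gp''(u)$ belong to $L^2(\Omega\times Q)$ and that $X\in L^2(\Omega)$. By Lemma \ref{young}, the integral defining $V$ converges absolutely almost everywhere, and $V\in L^2(\Omega;H^{\otimes2})$.

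Let $h\in C_c^\infty(\bR\times\bT)$. We use in turn Lemma \ref{testing}(a), Proposition \ref{tested}, and \eqref{Kpair} with \eqref{m}:
\[
\begin{split}
\bE[e_hX]&=\int_Qf\;\bE\Big[e_h\Big(ih\,\gp'(u)+\frac12C\gp''(u)\Big)\Big]dz-\int_Q\bE\big[e_h\gp(u)\big]d\mu\\
&=-\bE\Big[e_h\int_Qf\gp''(u)(\partial_ym)^2dz\Big]\\
&=-\bE\big[e_h\langle V,h\otimes h\rangle\big]\,.
\end{split}
\]
Lemma \ref{testing}(b) completes the proof.
\end{proof}

\begin{remark}
It is suggested in \cite[Rem.~1.2]{Bellingeri} that four derivatives of $\gp$ may be necessary. They serve there to place $V$ in $\bD^{2,2}(H^{\otimes2})$, which is a sufficient condition for $V\in\mathrm{Dom}(\delta^2)$. The proof above checks the definition \eqref{duality} directly and never differentiates $V$, which is why two derivatives are enough. Theorem \ref{main} also covers $\gp(q)=q^2$, an extension anticipated at the end of \cite[Sec.~5]{Bellingeri}. On the other hand, the description of the terms as reconstructions of modelled distributions is a separate result of \cite{Bellingeri}, which we neither use nor reprove.
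\end{remark}

\end{document}
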